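\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Ricci soliton subgroups of low codimension]{Ricci soliton subgroups of low codimension in nilpotent Iwasawa groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
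Let $N$ be the nilpotent Iwasawa group of an irreducible symmetric space of non-compact type and rank $r$. We classify the Lie subgroups of $N$ of codimension at most $r-3$ whose induced metric is a Ricci soliton. They are the nilradicals of parabolic subgroups, together with one further congruence class, which has codimension four and occurs for $SL_8(\R)/SO_8$. For every $r\geq4$, new examples appear in codimension $r-2$. We also prove a sharp result, with no bound on the codimension, for subgroups containing a given term of the lower central series of $N$.
\end{abstract}

\subjclass[2020]{53C40, 53C35, 53C30}
\keywords{Nilsoliton, Iwasawa group, symmetric space, parabolic subgroup}
\maketitle

\section{Introduction}

A left invariant metric on a simply connected nilpotent Lie group is a Ricci soliton precisely when its Ricci operator equals $c\id+D$ for a real number $c$ and a derivation $D$ of the Lie algebra~\cite{La01}. By work of Lauret~\cite{La11} and of B\"ohm and Lafuente~\cite{BL}, these \emph{nilsolitons} are the building blocks of expanding homogeneous Ricci solitons.

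Let $M=G/K$ be an irreducible symmetric space of non-compact type and $G=KAN$ an Iwasawa decomposition. We call $N$, with the metric induced from $M\cong AN$, a \emph{nilpotent Iwasawa group}. An embedding theorem of Jablonski~\cite{Ja} implies that every non-flat nilsoliton is a subgroup of some such $N$ (see~\cite[Section~3]{S}). A list of all Ricci soliton subgroups is therefore out of reach, and it is natural to sort them by codimension.

The basic examples are due to Tamaru~\cite{Ta}. Each set $\Phi$ of simple roots determines a parabolic subgroup of $G$, and its nilradical $N_\Phi\subset N$ is a Ricci soliton. Kerr and Payne~\cite{KP} have extended this construction to other ambient spaces. As for classifications, Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru~\cite{DST} treated codimension one in $AN$, and Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CS} treated all codimensions in complex hyperbolic spaces. The closest result to ours is Sanmart\'in-L\'opez's classification of the Ricci soliton subgroups of codimension one in $N$~\cite{S}. It shows that only groups $N_\Phi$ occur once the rank is at least four. In higher rank we know of no classification beyond codimension one.

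The purpose of this article is to let the codimension grow with the rank, as far as the groups $N_\Phi$ remain essentially the only examples.

\begin{MainTheorem}
Let $N$ be the nilpotent Iwasawa group of an irreducible symmetric space of non-compact type $M$ of rank $r$. Let $S$ be a connected Lie subgroup of $N$ of codimension $k\leq r-3$. Then $S$ is a Ricci soliton with the induced metric if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $S=N_\Phi$ for some set $\Phi$ of simple roots.
\item $M=SL_8(\R)/SO_8$, $k=4$, and, for some $\varepsilon,\varepsilon'\in\{\pm1\}$, the Lie algebra of $S$ consists of the strictly upper triangular matrices $X$ with
\[
X_{12}=\varepsilon X_{34},\quad X_{13}=-\varepsilon X_{24},\quad
X_{56}=\varepsilon' X_{78},\quad X_{57}=-\varepsilon' X_{68}.
\]
\end{enumerate}
The bound on $k$ is optimal: for every $r\geq4$, the nilpotent Iwasawa group of $SO^0_{r,r}/SO_rSO_r$ has a Ricci soliton subgroup of codimension $r-2$ that is not of the form $N_\Phi$.
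\end{MainTheorem}

The four groups in (ii) are conjugate under diagonal matrices with entries $\pm1$. For $k=1$ we recover the classification of~\cite{S} in rank at least four, with a different proof. For larger $k$ we obtain, for instance, the following.

\begin{corollary}
If $r\geq k+4$, every connected Ricci soliton subgroup of $N$ of codimension $k$ is of the form $N_\Phi$, and the constant $4$ cannot be lowered. If $r\geq5$, those of codimension two are the groups $N_\Phi$ where $\Phi$ consists of two orthogonal simple roots of multiplicity one, or of one simple root $\alpha$ of multiplicity two such that $2\alpha$ is not a root.
\end{corollary}

A subgroup of codimension one contains $[N,N]$. This suggests a second extension of~\cite{S}, in which the codimension is unrestricted. Put $\g n^1=\g n$ and $\g n^{j+1}=[\g n,\g n^j]$.

\begin{theorem}\label{th:series}
Let $h\geq1$ and $r\geq4h+2$. A connected Lie subgroup of $N$ whose Lie algebra contains $\g n^{h+1}$ is a Ricci soliton if and only if it is of the form $N_\Phi$. For every $h$, this fails when $r=4h+1$.
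\end{theorem}

Apart from Theorem~\ref{th:series}, we do not classify the range $k\geq r-2$, which includes the examples of rank at most three in~\cite{S}.

The article runs as follows. Section~\ref{sec:prel} fixes notation. In Section~\ref{sec:setting} we bound the codimension from below by the dimension of the coadjoint orbits that meet the normal space; the underlying linear algebra is familiar from the orbit method~\cite{Ki}. Section~\ref{sec:ricci} gives a formula for the Ricci operator of an arbitrary subgroup of $N$, extending computations made in~\cite{Ta,KP,S} for special subgroups. In Section~\ref{sec:systematic} we test the soliton equation on root vectors, as in~\cite[Section~6]{S}, and settle all root systems except $A_r$. That case, where the exception arises, occupies Section~\ref{sec:A}. In Section~\ref{sec:main} we construct the examples and complete the proofs.

\section{Preliminaries}\label{sec:prel}

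Let $\g g=\g g_0\oplus\bigoplus_{\lambda\in\Sigma}\g g_\lambda$ be the restricted root space decomposition with respect to $\g a$. Let $\Sigma^+$ be the set of positive roots and $\Pi=\{\alpha_1,\dots,\alpha_r\}$ the set of simple roots. We use the numbering and coordinates of~\cite{Bo}, treating $BC_r$ like $B_r$. For $J\subset\Sigma^+$ put $\g g_J=\bigoplus_{\lambda\in J}\g g_\lambda$, so that $\g n=\g g_{\Sigma^+}$. For $\Phi\subset\Pi$, let $\Sigma_\Phi$ be the set of roots in the span of $\Phi$. The Lie algebra of $N_\Phi$ is $\g n_\Phi=\g g_{\Sigma^+\setminus\Sigma_\Phi}$, and $\g l_\Phi=\g g_0\oplus\bigoplus_{\lambda\in\Sigma_\Phi}\g g_\lambda$ is the corresponding Levi subalgebra.

Let $\theta$ be the Cartan involution, $B$ the Killing form, and $X^*=-\theta X$. We equip $\g g$ with a positive multiple $\langle X,Y\rangle$ of $B(X,Y^*)$. Up to scale, its restriction to $\g n$ is the metric of $N$~\cite[Section~2]{S}. The adjoint of $\ad X$ is $\ad X^*$, and the Hilbert--Schmidt norm satisfies $\|\ad X\|^2=C|X|^2$ for a constant $C$.

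If $\lambda,\mu,\lambda+\mu\in\Sigma$ and $0\neq X\in\g g_\lambda$, then
\begin{equation}\label{eq:brackets}
[\g g_\lambda,\g g_\mu]=\g g_{\lambda+\mu},\qquad [X,\g g_\mu]\neq0,\qquad [X,\g g_0]=\g g_\lambda .
\end{equation}
The first two facts are~\cite[Lemma~2.2]{S}. The third holds for every root $\lambda$, by the representation theory of the copy of $\g{sl}_2$ generated by $X$ and $X^*$.

We write $\lambda\leq\mu$ if $\mu-\lambda$ is a sum of simple roots or zero. For positive roots, this means that $\mu$ is reached from $\lambda$ by adding one simple root at a time within $\Sigma^+$. By~\eqref{eq:brackets}, the ideals of $\g g_0\oplus\g n$ contained in $\g n$ are the spaces $\g g_J$ with $J$ an upper set for this order. The \emph{level} of a root is the sum of its coefficients with respect to $\Pi$, and its \emph{support} is the set of simple roots with non-zero coefficient. Supports are connected in the Dynkin diagram. If $\Psi\subset\Pi$ is connected, then $\lambda_\Psi=\sum_{\alpha\in\Psi}\alpha$ is a root, and it is the smallest positive root with support $\Psi$.

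\section{General setting}\label{sec:setting}

From now on $r\geq4$, and $\g s$ is the Lie algebra of a subgroup $S\subset N$ of codimension $k\geq1$. Let $V=\g n\ominus\g s$ be its orthogonal complement in $\g n$. Denote by $P$ and $P_V$ the orthogonal projections onto $\g s$ and $V$.

Let $T\subset\Sigma^+$ be the smallest lower set with $V\subset\g g_T$, and put
\[
I=\Sigma^+\setminus T,\qquad T_2=\Sigma\cap\bigl(T\cup(T+T)\bigr).
\]
Thus $\g g_I\subset\g s$ and $V+[V,V]\subset\g g_{T_2}$. A connected set $\Psi\subset\Pi$ is a \emph{block} if $|\Psi|=1$ or $\lambda_\Psi\in T$. Connected subsets of blocks are blocks. Let $\ell$ be the least number of blocks into which $\Pi$ can be partitioned.

\begin{lemma}\label{lem:support}
The support of a root in $T$ is a block, and that of a root in $T_2$ is a disjoint union of at most two blocks. In particular, if $\ell\geq4$, these supports have at most $r-3$ and $r-2$ elements, respectively.
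\end{lemma}

\begin{proof}
The first claim holds because $T$ is a lower set. Let $\Psi_1,\Psi_2$ be intersecting blocks. The components of $\Psi_1\setminus\Psi_2$ and $\Psi_2\setminus\Psi_1$ lie in distinct components of $\Pi\setminus(\Psi_1\cap\Psi_2)$, and there are at most three of the latter. Hence one of the two differences is connected or empty, which gives the second claim. For the last one, complete the support to a partition of $\Pi$ with singletons.
\end{proof}

For $\xi\in\g n$, consider the skew form $\omega_\xi(X,Y)=\langle\xi,[X,Y]\rangle$ on $\g n$. Let $2w$ be the maximal rank of $\omega_\xi$ for $\xi\in V$. We call $\xi\in V$ \emph{generic} if it attains this rank; such vectors form a dense open subset of $V$. Let $Z_\xi\subset V$ be the image of the radical of $\omega_\xi$ under $P_V$.

\begin{proposition}\label{prop:rank}
We have:
\begin{enumerate}[{\rm (i)}]
\item If $\xi$ is generic, then $\dim Z_\xi\leq k-w$, and $Z_\xi\supset P_V\g g_\lambda\neq0$ for each maximal $\lambda\in T$.
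\item There is $\phi\in\g g_T$, with non-zero component in every $\g g_\lambda$, $\lambda\in T$, such that $\omega_\phi$ has rank at most $2w$.
\item $w\geq r-\ell$. If $\g g=\g{sl}_{r+1}(\mathbb F)$, then $w\geq(r-\ell)\dim_\R\mathbb F$.
\end{enumerate}
In particular, $k\leq r-3$ implies $\ell\geq4$.
\end{proposition}

\begin{proof}
(i) Since $\g s$ is a subalgebra orthogonal to $\xi$, the sum of $\g s$ and the radical is isotropic for $\omega_\xi$. Its codimension $k-\dim Z_\xi$ is therefore at least $w$. If $\lambda$ is maximal in $T$, then $[\g g_\lambda,\g n]\subset\g g_I$, so $\g g_\lambda$ lies in the radical, and $P_V\g g_\lambda\neq0$ by the definition of $T$.

(ii) Identify $\g n$ with its dual. The coadjoint action preserves $\g g_T$ and the rank of $\omega_\xi$. The $\g g_\lambda$-component of $\Ad^*(\exp X)\xi$ is polynomial in $(X,\xi)\in\g n\times V$. If it vanished identically, $V$ would be orthogonal to the ideal generated by $\g g_\lambda$, and so $\lambda\notin T$. Hence a general $(X,\xi)$ gives $\phi$.

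(iii) Fix a partition of $\Pi$ into $\ell$ blocks. Say that $\beta$ is \emph{below} $\alpha$ if the path from $\beta$ to $\alpha_r$ in the diagram contains $\alpha$. Each block $\Psi$ has a top node. For any other $\alpha\in\Psi$, let $\nu_\alpha$ be the sum of the nodes of $\Psi$ below $\alpha$, including $\alpha$, and put $\mu_\alpha=\lambda_\Psi-\nu_\alpha$. This gives $r-\ell$ pairs of roots. We claim that $\nu_\alpha+\nu_\beta$ is never a root, and that $\nu_\alpha+\mu_\beta$ is a root only if $\beta$ is below $\alpha$.

If $\alpha,\beta$ lie in different blocks, this follows from the connectedness of supports, because an edge between two blocks contains the top node of the lower one. Let $\alpha,\beta\in\Psi$. In the simply laced case, with roots of squared length $2$, all the $\nu$'s and $\mu$'s of $\Psi$ have inner product $1$ with $\lambda_\Psi$. So a sum of two of them is a root only if it equals $\lambda_\Psi$. In the other cases the diagram is a path. If $\beta$ is not below $\alpha$, then $\nu_\alpha+\mu_\beta$ has disconnected support. Moreover, $\nu_\alpha+\nu_\beta$ has coefficient $2$ at the first node of its support, whereas no root of the subsystem generated by $\alpha_1,\dots,\alpha_{r-1}$ does, this subsystem being of type $A_{r-1}$ or $B_3$. The claim follows.

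By (ii) and~\eqref{eq:brackets}, there are $X_\alpha\in\g g_{\nu_\alpha}$ and $Y_\alpha\in\g g_{\mu_\alpha}$ with $\omega_\phi(X_\alpha,Y_\alpha)\neq0$. The $X_\alpha$ span an isotropic space and the matrix $\omega_\phi(X_\alpha,Y_\beta)$ is triangular. Thus $\omega_\phi$ has rank at least $2(r-\ell)$. For $\g{sl}_{r+1}(\mathbb F)$, the form $\omega_\phi$ pairs $\g g_{\nu_\alpha}$ and $\g g_{\mu_\alpha}$ non-degenerately, so we may use the whole root spaces.

Finally, (i) and (iii) give $k\geq r-\ell+1$.
\end{proof}

\section{The Ricci operator of $S$}\label{sec:ricci}

Put $\g m=V\oplus\g g_0\oplus\theta V$, so that $\g g=\g s\oplus\g m\oplus\theta\g s$ orthogonally. Let $\{X_i\}$, $\{Y_i\}$, $\{\xi_i\}$ and $\{H_i\}$ be orthonormal bases of $\g s$, $\g m$, $V$ and $\g a$. Define the vector $\cH=\sum_i[X_i,X_i^*]=\cH^*$, and a positive semidefinite symmetric endomorphism $F$ of $\g s$ by its quadratic form
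\[
\F(X)=\langle FX,X\rangle=\sum_{i,j}\langle X,[Y_i,Y_j]\rangle^2 .
\]
Since $\langle[X,Y],W\rangle=\langle X,[W,Y^*]\rangle$, the number $\F(X)$ is the squared norm of the component of $\ad X$ from $\g m$ to $\g m$. For $X\in\g n$ we also put $\F_0(X)=2\sum_i|P_V[H_i,X]|^2$.

\begin{proposition}\label{prop:ricci}
The Ricci operator of $S$ satisfies $4\Ric=-C\id+2P\circ\ad\cH|_{\g s}+F$.
\end{proposition}

\begin{proof}
Fix $X\in\g s$, and write $(W\to W')$ for the squared norm of the component of $\ad X$ from $W$ to $W'$. The identity above gives $(W\to W')=(\theta W'\to\theta W)$. Also $(\g s\to\g m)=(\g s\to\theta\g s)=0$. With $a=(\g s\to\g s)$, $b=(\theta\g s\to\g s)$ and $c=(\theta\g s\to\g m)$, we get
\[
C|X|^2=2a+b+2c+\F(X),\qquad
\langle[\cH,X],X\rangle=\sum_i\bigl(|[X_i^*,X]|^2-|[X_i,X]|^2\bigr)=b+c .
\]
The standard formula for nilpotent groups~\cite{La01} reads
\[
4\langle\Ric X,X\rangle=\sum_{i,j}\langle[X_i,X_j],X\rangle^2-2\sum_i|[X,X_i]|^2=b-2a .
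\]
These three equalities give the result, since all the operators involved are symmetric.
\end{proof}

\begin{lemma}\label{lem:F}
Let $J\subset I$ be an upper set of $\Sigma^+$.
\begin{enumerate}[{\rm (i)}]
\item $\F\geq\F_0$ on $\g s$. If $\F(X)=0$, then $[\g g_0\oplus\g n,X]\subset\g s$.
\item $\F(X)=\sum_{i,j}\langle X,[\xi_i,\xi_j]\rangle^2$ for $X\in\g g_I$. In particular, $F\g g_\lambda=0$ for $\lambda\in\Sigma^+\setminus T_2$.
\item If $F\g g_J=0$, then $[\cH,\g g_J]\subset\g s$.
\item $F=0$ if and only if $\g s=\g n_\Phi$ for some $\Phi\subset\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The terms of $\F$ with one vector in $\g a$ and the other in $V$ add up to $\F_0$. If $\F(X)=0$, then $[X,\g g_0\oplus V]$ lies in $\g n$ and is orthogonal to $V$.

(ii) The space $\g g\ominus\g g_I$ contains $\g m$ and is invariant under $\g g_0\oplus\theta\g n$. Hence only pairs of vectors in $V$ contribute.

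(iii) The space $W=\g g\ominus\g g_J$ is invariant under $\g g_0\oplus\theta\g n$, and it contains $V$ and, by (ii), $[V,V]$. As $\ad\cH$ is symmetric, we must show that $[\cH,\g g_0\oplus\theta\g n\oplus V]\subset W$. We have $\cH=\cH_{\g n}-\sum_i[\xi_i,\xi_i^*]$, where $\cH_{\g n}\in\g a$ is the analogous sum for $\g n$. So $\cH\in W$, and $[\cH,\g g_0\oplus\theta\g n]\subset W$. For $\xi\in V$, the Jacobi identity gives, modulo $W$,
\[
-[\cH,\xi]\equiv\sum_i[\xi_i,[\xi_i^*,\xi]]\equiv\sum_i[\xi_i,P[\xi_i^*,\xi]]
=\sum_{i,j}\langle\xi,[\xi_i,X_j]\rangle[\xi_i,X_j].
\]
Let $L\xi=\sum\langle\xi,[Y,Y']\rangle[Y,Y']$, where $Y,Y'$ run over an orthonormal basis of $\g n$. The operator $L$ does not depend on the basis and preserves each root space, so $L\xi\in W$. Computing $L\xi$ in the basis $\{X_j\}\cup\{\xi_i\}$ and using $\xi\perp[\g s,\g s]$, we see that it equals twice the last sum above, modulo $[V,V]$. Hence $[\cH,\xi]\in W$.

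(iv) If $\g s=\g n_\Phi$, then $\g m=\g l_\Phi$ is a subalgebra and $F=0$. If $F=0$, then $\g s$ is an ideal of $\g g_0\oplus\g n$ by (i). Thus $\g s=\g g_I$, and $V=\g g_T$ is a subalgebra by (ii). By~\eqref{eq:brackets}, $T=\Sigma^+\cap\Sigma_\Phi$ with $\Phi=T\cap\Pi$.
\end{proof}

\section{Systematic investigation}\label{sec:systematic}

In this section and the next, $S$ is a Ricci soliton. By Proposition~\ref{prop:ricci}, there is $f\in\R$ such that $D=2P\circ\ad\cH|_{\g s}+F-f\id$ is a derivation of $\g s$. The map $z=D-2\ad\cH|_{\g s}\colon\g s\to\g g$ then satisfies, for $X,Y\in\g s$,
\begin{equation}\label{eq:z}
z[X,Y]=[zX,Y]+[X,zY],\qquad \langle zX,Y\rangle=\langle FX,Y\rangle-f\langle X,Y\rangle .
\end{equation}
For $J\subset\Sigma^+$, let $\hat J$ be the set of $\lambda\in\Sigma^+$ such that $\lambda+\nu\in\Sigma$ for some $\nu\in J$. For $\mu\in I$, let $F^\mu$ be the restriction of $F$ to $\g g_\mu$, followed by the projection onto $\g g_\mu$.

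\begin{lemma}\label{lem:key}
We have:
\begin{enumerate}[{\rm (i)}]
\item Let $J\subset I$ be an upper set with $F\g g_J=0$. Then $\F(X)=f|X|^2$ for all $X\in\g s\cap\g g_{\hat J}$. In particular, $f=0$ if $J$ contains two roots whose sum is a root.
\item Let $\mu,\nu\in I$ with $\mu+\nu\in\Sigma$ and $F\g g_{\mu+\nu}=0$. For each eigenvalue $a$ of $F^\mu$, the number $f-a$ is an eigenvalue of $F^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:F}(iii), $z=-f\id$ on the ideal $\g g_J$. Hence~\eqref{eq:z} gives $[zX,\g g_J]=0$ for all $X\in\g s$. The centralizer of $\g g_J$ in $\g g$ is $\g a$-invariant, and by~\eqref{eq:brackets} it meets $\g g_\lambda$ trivially for $\lambda\in\hat J$. So $z(\g s)\perp\g g_{\hat J}$, and the claim follows from~\eqref{eq:z}.

(ii) Let $X\neq0$ satisfy $F^\mu X=aX$. By~\eqref{eq:brackets}, there is $Y$ with $F^\nu Y=bY$ for some $b$ and $[X,Y]\neq0$. The $\g g_{\mu+\nu}$-component of~\eqref{eq:z} gives $-f=(a-f)+(b-f)$.
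\end{proof}

\begin{lemma}\label{lem:roots}
Assume that $\Sigma$ is not of type $A_r$.
\begin{enumerate}[{\rm (i)}]
\item If $\ell\geq4$, then $T_2\subset\hat I$.
\item If $\Sigma$ is not of type $D_r$ either, there are two positive roots, each with at least $r-1$ elements in its support, whose sum is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu\in T_2$ and $\Psi=\Pi\setminus\supp\mu$, which is non-empty. If $\Psi$ is connected, it is not a block, by Lemma~\ref{lem:support}. Then $\lambda_\Psi\in I$ and $\langle\mu,\lambda_\Psi\rangle<0$, so $\mu\in\hat I$.

Otherwise $\Psi$ contains two end nodes $\beta,\beta'$ of the diagram. Let $J\subset I$ be the upper set of roots whose support has at least $r-2$ elements. The centralizer of $\g g_J$ in $\g n$ is an ideal of $\g g_0\oplus\g n$, so $\hat J$ is a lower set. It therefore suffices to find $\nu\in J$ with $\mu+\nu\in\Sigma$ when $\mu$ is the highest root of $\Sigma_{\Pi\setminus\{\beta,\beta'\}}$.
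\begin{itemize}
\item For $B_r$, $C_r$ and $BC_r$, take $(\mu,\nu)=(e_2-e_r,\,e_1+e_r)$.
\item For $D_r$, take $(e_2\mp e_r,\,e_1\pm e_r)$ and $(e_1-e_{r-1},\,e_2+e_{r-1})$.
\item For $F_4$, take $(0120,1122)$, in coordinates with respect to $\Pi$.
\item For $E_r$, take $\nu=\lambda_\Pi-\alpha_2$ if $\{\beta,\beta'\}=\{\alpha_1,\alpha_r\}$. Otherwise take $\nu=\lambda_\Pi+\alpha_4-\beta''$, where $\beta''$ is the third end node. In both cases $\langle\mu,\nu\rangle<0$.
\end{itemize}

(ii) Take $e_1,e_2$ for $B_r$ and $BC_r$; $e_1\pm e_r$ for $C_r$; $1110,0121$ for $F_4$; and $\lambda_\Pi-\alpha_1$, $\lambda_\Pi+\alpha_4-\alpha_r$ for $E_r$.
\end{proof}

In type $A_r$ we put $n=r+1$ and write $[i,j]$ for the root $e_i-e_j$.

\begin{proposition}\label{prop:f0}
If $\ell\geq4$ and $f=0$, then $\g s=\g n_\Phi$ for some $\Phi\subset\Pi$.
\end{proposition}

\begin{proof}
We show that $F=0$. Suppose first that $\Sigma$ is not of type $A_r$. If $\mu\in I$ were maximal with $F\g g_\mu\neq0$, then $\mu\in T_2\subset\hat I$, and Lemma~\ref{lem:key}(ii) would give $F^\mu=0$. This is impossible, as $F$ is positive semidefinite. So $F\g g_I=0$. Since $T\subset\hat I$, Lemma~\ref{lem:key}(i) shows that $F$ also vanishes on $\g s\cap\g g_T=\g s\ominus\g g_I$.

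In type $A_r$, let $J$ be the upper set of roots in $I$ of the form $[1,j]$ or $[j,n]$. As $\ell\geq4$, we have $[1,n]\notin T_2$, and if one of $[1,j]$, $[j,n]$ lies in $T_2$, the other lies in $I$. Hence $F\g g_J=0$ by Lemma~\ref{lem:key}(ii). If $[i,j]\in T$, then $[1,i]$ or $[j,n]$ is a root in $J$, again because $\ell\geq4$. So $F$ vanishes on $\g s\cap\g g_T$. By Lemma~\ref{lem:F}(i), $\g s$ is an ideal of $\g g_0\oplus\g n$, that is, $V=\g g_T$.

If $\Pi\subset T$, the least root $[1,j]$ in $I$ has its root space in $[V,V]$, which contradicts $F\g g_J=0$. So some simple root $\alpha$ is not in $T$. The set $J'$ of roots $\geq\alpha$ is disjoint from $T_2$, and $\hat J'$ contains all the other positive roots. Lemma~\ref{lem:key}(i) now gives $F=0$.
\end{proof}

\begin{proposition}\label{prop:notA}
If $k\leq r-3$ and $\Sigma$ is not of type $A_r$, then $f=0$.
\end{proposition}

\begin{proof}
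We have $\ell\geq4$. The upper set $J$ of roots whose support has at least $r-1$ elements is disjoint from $T_2$. By Lemmas~\ref{lem:key}(i) and~\ref{lem:roots}(ii), only type $D_r$ remains. Suppose that $f\neq0$.

The roots $e_1\pm e_r$, $e_2+e_{r-1}$ and $e_2+e_3$ lie in $J$. The roots $e_1-e_{r-1}$ and $e_2\pm e_r$ lie in $I\cap\hat J$, and $e_3-e_r\in\hat J$. If $e_3-e_r\in I$, then Lemma~\ref{lem:key}(ii), applied to $e_2+e_r$ and $e_3-e_r$, gives $2f=f$. So $e_3-e_r\in T$. Since $\ell\geq4$, it follows that $\alpha_1+\alpha_2\notin T$.

As $F^{e_1-e_{r-1}}=f\id\neq0$, the space $[V,V]$ has a non-zero component in $\g g_{e_1-e_{r-1}}$. The only possible way to write this root as a sum of two roots of $T$ is $\alpha_1+\mu$, with $\mu=e_2-e_{r-1}$. Hence $\alpha_1,\mu\in T$, and $P_V(\g g_{\alpha_1}\oplus\g g_\mu)$ has dimension at least two. Both roots are maximal in $T$, and $\ell=4$ because $\supp\mu$ is a block with $r-3$ elements. Proposition~\ref{prop:rank} gives $k\geq w+2\geq r-2$, a contradiction.
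\end{proof}

\section{Root systems of type $A_r$}\label{sec:A}

Here $\g g=\g{sl}_n(\mathbb F)$ with $\mathbb F\in\{\R,\mathbb C,\mathbb H\}$, and we assume throughout that $k\leq r-3$ and $f\neq0$. We will show that $S$ is as in Main Theorem~(ii).

Call $[i,j]$ a block if its support is one. Put $a_0=1$, and let $a_{i+1}$ be the largest $j$ such that $[a_i,j]$ is a block. Put $b_\ell=n$, and let $b_{i-1}$ be the least $j$ such that $[j,b_i]$ is a block. By the minimality of $\ell$,
\[
b_0=1,\qquad a_\ell=n,\qquad a_{i-1}<b_i\leq a_i .
\]
We abbreviate $a=a_1$ and $p=a_2$. The \emph{reflection} $X_{ij}\mapsto-\overline{X}_{n+1-j,\,n+1-i}$ is an isometric automorphism that preserves $\g a$ and $\g n$ and exchanges the roles of the two sequences. Let $\g n_L$ and $\g n_R$ be the parts of $\g n$ in the diagonal squares with indices $1,\dots,p$ and $p+1,\dots,n$.

\begin{lemma}\label{lem:reduction}
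At most one simple root lies outside $T$, $\ell\in\{4,5\}$, and $\mathbb F=\R$. If $\ell=5$, then $b_3=p+1$ and
\begin{equation}\label{eq:constant}
\F(X)=f|X|^2\quad\text{for all }X\in\g s\cap(\g n_L\oplus\g n_R).
\end{equation}
\end{lemma}

\begin{proof}
If two simple roots were outside $T$, the upper set they generate would miss $T_2$ and contain two roots with sum $[1,n]$. This contradicts Lemma~\ref{lem:key}(i). The same lemma applies to the upper set formed by the $[1,j]$ with $j>p$ and the $[j,n]$ with $j<b_{\ell-2}$, which also misses $T_2$. It gives $b_{\ell-2}\leq p+1$. Since $b_3>p$, we get $\ell\leq5$, and for $\ell=5$ we get $b_3=p+1$ and~\eqref{eq:constant}.

If $\mathbb F\neq\R$, then $2(r-\ell)<k\leq r-3$ by Proposition~\ref{prop:rank}. For $\ell=4$ this forces $k=1$. Then $F\g g_I=0$, and $f=0$ because $[1,p],[p,n]\in I$. For $\ell=5$ it forces $k\leq3$, so $\dim[V,V]\leq3$. But by~\eqref{eq:constant}, $\F$ is definite on $\g g_{[1,p]}\oplus\g g_{[p+1,n]}$, which has dimension at least four. This contradicts Lemma~\ref{lem:F}(ii).
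\end{proof}

\begin{lemma}\label{lem:overlap}
If $\phi\in\g g_T$ has all its $T$-components non-zero and $0<i<\ell$, then $\omega_\phi$ has rank at least $2\bigl(r-\ell+\max\{0,a_i-b_i-1\}\bigr)$.
\end{lemma}

\begin{proof}
By the proof of Proposition~\ref{prop:rank}(iii), we may assume $b_i<a_i$. Using matrix units, consider the \emph{left} pairs
\[
(X,Y)=(E_{a_{j-1}m},E_{ma_j}),\qquad j\leq i,\quad a_{j-1}<m<a_j,
\]
and the \emph{right} pairs
\[
(X,Y)=(E_{mb_j},E_{b_{j-1}m}),\qquad j>i,\quad b_{j-1}<m<b_j,\quad m\neq a_i .
\]
There are $r-\ell+a_i-b_i-1$ pairs, and $\omega_\phi$ is non-zero on each. The $X$'s span an isotropic space, because $[a_{i-1},b_{i+1}]\notin T$. Apart from its partner, a left $X$ can only pair with left $Y$'s of index $j-1$ or with right $Y$'s. A right $X$ can only pair with its partner or with right $Y$'s of index $j+1$. So the matrix $\omega_\phi(X,Y)$ is triangular for a suitable ordering.
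\end{proof}

We normalize the inner product so that the $E_{ij}$ are orthonormal, and put $x_{ij}=P_VE_{ij}$. This vector is also the coordinate function $\xi\mapsto\xi_{ij}$ on $V$, and it vanishes if $[i,j]\in I$. Lemma~\ref{lem:F}(ii) becomes
\begin{equation}\label{eq:Omega}
\F\Bigl(\sum_{\lambda\in I}c_\lambda E_\lambda\Bigr)=2\Bigl|\sum_{\lambda\in I}c_\lambda\Omega_\lambda\Bigr|^2,
\qquad \Omega_{ij}=\sum_{i<m<j}x_{im}\wedge x_{mj}\in\Lambda^2V,
\end{equation}
where $|x\wedge y|^2=|x|^2|y|^2-\langle x,y\rangle^2$.

Let $Q$ be a polynomial on $\g g_T$ that is invariant under the coadjoint action. Its gradient at $\xi$ lies in the radical of $\omega_\xi$. So, for $\xi\in V$, the gradient of $Q|_V$ at $\xi$ lies in $Z_\xi$. In particular, if $Q$ is quadratic and $Z_\xi=Z$ is the same for all generic $\xi$, then $Q|_V\in\Sym^2Z$. Up to a global sign, $E_{ij}$ acts on the coordinates of $\g g_T$ by the derivation $x_{jm}\mapsto x_{im}$, $x_{mi}\mapsto-x_{mj}$. It follows that the following polynomials are invariant:
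\begin{itemize}
\item $Q_0=\sum_mx_{1m}x_{mp}$, because $[1,p]\notin T$ and $[1,j]\notin T_2$ for $j>p$;
\item the minor $x_{ij}x_{i+1,j+1}-x_{i,j+1}x_{i+1,j}$, where $i+1<j$, provided that neither $[i-1,j]$ nor $[i+1,j+2]$ is a root in $T$.
\end{itemize}

Put $d=k-w$, so that $1\leq d\leq\ell-3$. If $d=1$, there is a unit vector $u\in V$ such that $Z_\xi=\R u$ for all generic $\xi$, and $x_\lambda=t_\lambda u$ with $t_\lambda=\langle u,E_\lambda\rangle\neq0$ for every maximal $\lambda\in T$.

Let $b$ be the least index such that $[b,p]$ is a block. Then $1<b\leq a<p$, and only the terms with $b\leq m\leq a$ contribute to $\Omega_{1p}$ and $Q_0$. We say that the left end is \emph{active} if $\Omega_{1p}\neq0$ and $a-b\leq1$. In that case $[1,a]$ and $[b,p]$ are maximal in $T$. An active left end is \emph{free} if $x_{1a}$ and $x_{bp}$ are linearly independent, and \emph{tied} otherwise. The reflection defines these notions for the right end, whose data will carry primes.

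Suppose that the left end is tied. Then $b=a-1$, since $\Omega_{1p}\neq0$. Write $x_{1a}=su$ and $x_{bp}=tu$, with $|u|=1$ and $st\neq0$, and put
\begin{gather*}
\sigma=s^2+t^2,\qquad U_1=\frac{sE_{1a}+tE_{bp}}{\sqrt\sigma},\qquad U_2=\frac{tE_{1b}+sE_{ap}}{\sqrt\sigma},\qquad \U=\spann\{U_1,U_2\},\\
v=P_VU_2,\qquad y=\frac{tx_{1b}-sx_{ap}}{\sqrt\sigma},\qquad \tau=|u\wedge y|^2 .
\end{gather*}
Since $P_VU_1=\sqrt\sigma\,u$, we have $\sigma\leq1$, with equality only if $u=U_1$.

\begin{lemma}\label{lem:tied}
Let the left end be tied.
\begin{enumerate}[{\rm (i)}]
\item $u,v\in Z_\xi$ for generic $\xi$. Moreover, $0<\tau\leq1$ and $\F(E_{1p})=2\sigma\tau$.
\item $\F_0(c_1U_1+c_2U_2)\geq2\sigma c_1^2+2(|v|^2+\tau)c_2^2$.
\item If $d=1$, let $\rho$ be the squared norm of the projection of $u$ onto $\U$. Then $\rho<1$, and there is $X\in\g s\cap\U$ with $|X|^2=\rho$, $X_{ap}\neq0$ and $\F(X)\geq\F(E_{1p})$.
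\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\Omega_{1p}=-\sqrt\sigma\,u\wedge y$ and $|y|\leq1$. Also, $u\in Z_\xi$ by Proposition~\ref{prop:rank}(i). Since $Q_0|_V=\sqrt\sigma\,uv$, we get $v\in Z_\xi$ whenever $\langle u,\xi\rangle\neq0$. We include this dense open condition in the meaning of generic from now on.

(ii) Take the orthonormal vectors $H_1,H_2,H_3\in\g a$ whose entries at the positions $1,b,a,p$ are $\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-1,-1,1)$. For $X=c_1U_1+c_2U_2$, we have $P_V[H_1,X]=c_1\sqrt\sigma\,u$, $P_V[H_2,X]=c_2v$ and $P_V[H_3,X]\in c_2y+\R u$.

(iii) Now $v=\gamma u$ for some $\gamma$, and $\rho=\sigma+\gamma^2$. The vector $X=\sqrt\sigma\,U_2-\gamma U_1$ works, by (i) and (ii). As $n\geq p+2$, some simple root $[j,j+1]$ with $j\geq p$ lies in $T$. For a maximal root $\lambda\in T$ above it, $E_\lambda\perp\U$ and $t_\lambda\neq0$. Hence $\rho<1$.
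\end{proof}

\begin{proposition}\label{prop:four}
The case $\ell=4$ does not occur.
\end{proposition}

\begin{proof}
If $\ell=4$, then $d=1$ and $w=r-4$. So $a_i-b_i\leq1$ for all $i$, by Lemma~\ref{lem:overlap} and Proposition~\ref{prop:rank}(ii).

Let $X\in\g s$ have zero last column. Let $m\leq a$, and assume that $X_{mj}=0$ for $j\geq b_3$. Put $Y=\sum_jX_{mj}E_{jn}\in\g g_I$. Since $[m,n]\notin T_2$, we have $FE_{mn}=0$. Hence the $(m,n)$-entry of $z[X,Y]=[zX,Y]+[X,zY]$ reads $-f|Y|^2=\sum_j(zX)_{mj}X_{mj}+\langle zY,Y\rangle$. That is,
\begin{equation}\label{eq:row}
\sum_j(zX)_{mj}X_{mj}=-\F\Bigl(\sum_jX_{mj}E_{jn}\Bigr).
\end{equation}
In particular, $\F(E_{1j})+\F(E_{jn})=f$ for $a<j<b_3$, and $f>0$.

\emph{Step 1: up to reflection, $\F(E_{1p})>0$.} Otherwise $\F(E_{1p})=\F(E_{b_2n})=0$. Then $b_2<p$ and $\F(E_{pn})=\F(E_{1b_2})=f$. The root $\lambda=[b,p]$ is maximal in $T$, and so is its counterpart $\mu=[b_2,m']$ under the reflection, where $b_3\leq m'<n$. Let $X=t_\mu E_\lambda-t_\lambda E_\mu\in\g s$. Equation~\eqref{eq:row} and its reflection give $\langle zX,X\rangle=-f|X|^2$, that is, $\F(X)=0$. However, $\F_0(X)=2t_\lambda^2t_\mu^2|\lambda-\mu|^2>0$, a contradiction.

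As $b\geq b_1\geq a-1$ and $d=1$, the left end is now tied, and $b=b_1$.

\emph{Step 2: $b_2=p$.} Suppose that $b_2=p-1$. Since $v\in\R u$ and $y\notin\R u$, we have $x_{ap}\notin\R u$. The minor $x_{b,p-1}x_{ap}-tu\,x_{a,p-1}$ is invariant, so on $V$ it is a multiple of $u^2$. It follows that $x_{b,p-1}=cx_{bp}$ for some $c\in\R$, and then that $x_{a,p-1}-cx_{ap}\in\R u$. Hence $\Omega_{1,p-1}=c\,\Omega_{1p}$, and $\F(E_{1,p-1}-cE_{1p})=0$.

The vector $X=E_{b,p-1}-cE_{bp}$ lies in $\g s$. Applying~\eqref{eq:row} to $X$ and to $E_{1,p-1}-cE_{1p}$, we see that $\F$ takes the same value on both, so $\F(X)=0$. By Lemma~\ref{lem:F}(i), $E_{bp}=[X,E_{p-1,p}]\in\g s$. This contradicts $x_{bp}\neq0$.

\emph{Step 3.} Put $g=\F(E_{1p})$ and $g'=\F(E_{pn})$, so that $g+g'=f$. Take $X$ as in Lemma~\ref{lem:tied}(iii). Summing~\eqref{eq:row} over the rows $1,b,a$ gives
\[
g\leq\F(X)=f\rho-g'(X_{bp}^2+X_{ap}^2).
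\]
Since $\rho<1$, we get $g'>0$, and then $g<f\rho$. Because $g'>0$ and $b_2=p$, the right end is also tied, and the reflected argument gives $g'<f\rho'$. But $\U\perp\U'$, so $\rho+\rho'\leq1$. Thus $g+g'<f$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:five}
If $\ell=5$, then $n=8$ and $\g s$ is as in Main Theorem~{\rm(ii)}.
\end{proposition}

\begin{proof}
By~\eqref{eq:constant}, $\F(E_{1p})=\F(E_{p+1,n})=f>0$. Apply Lemma~\ref{lem:overlap} to the commuting subalgebras $\g n_L$ and $\g n_R$, each of which needs exactly two blocks. We obtain $w\geq r-5+e+e'$, where $e=\max\{0,a-b-1\}$ and $e'$ is its counterpart for the right end. So $d+e+e'\leq2$, and at least one end is active. If $d=1$, that end is tied, and Lemma~\ref{lem:tied}(iii) gives $f\leq f\rho<f$. Therefore $d=2$, $k=r-3$, and both ends are active. Fix a generic $\xi$ and put $Z=Z_\xi$, so that $\dim Z\leq2$.

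\emph{Step 1: estimates for $\F_0$.} Suppose that the left end is tied. Then $f=2\sigma\tau$, and Lemma~\ref{lem:tied} shows that $P_V\U\subset Z$ and $\F_0(X)\geq f|X|^2$ on $\U$. If equality holds for some $X=c_1U_1+c_2U_2$ with $c_2\neq0$, then $v=0$ and $\sigma=1$, so $u=U_1$. Note that $c_2\neq0$ for every non-zero $X\in\U\cap\g s$.

Suppose instead that the left end is free. Then $Z=\spann\{x_{1a},x_{bp}\}$, independently of $\xi$. If $b=a-1$, the gradient of $Q_0$ shows that $\xi_{bp}x_{1b}+\xi_{1a}x_{ap}\in Z$ for all generic $\xi$. In either case, the two or four vectors $x_{1m},x_{mp}$ with $b\leq m\leq a$ lie in $Z$, and $\Omega_{1p}\in\Lambda^2Z$.

Let $\Delta$ be the sum of their squared norms. The squared norms of the projections of all the $E_{ij}$ onto $Z$ add up to $2$, and the maximal roots of the right end contribute to this total. So $\Delta<2$, and
\[
f=2|\Omega_{1p}|^2\leq2\Bigl(\sum_m|x_{1m}||x_{mp}|\Bigr)^2\leq\frac{\Delta^2}{2}<\Delta .
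\]
If $x_\mu$ is the longest of these vectors, then $\F_0(E_\mu)=4|x_\mu|^2>f$. For a free end we put $\U=\R E_\mu$.

For $X\in\g n_L$ and $X'\in\g n_R$ we have $\F_0(X+X')=\F_0(X)+\F_0(X')$. Let $\mathcal K=\g s\cap(\U\oplus\U')$, which has codimension at most two in $\U\oplus\U'$. By~\eqref{eq:constant} and Lemma~\ref{lem:F}(i), both components of any element of $\mathcal K$ satisfy $\F_0=f|\cdot|^2$.

\emph{Step 2: both ends are tied, $v=v'=0$, $u=U_1$ and $u'=U_1'$.} If both ends were free, $\Omega_{1p}$ and $\Omega_{p+1,n}$ would be proportional, contradicting~\eqref{eq:constant} and~\eqref{eq:Omega}.

Suppose that the left end is free and the right end is tied. Then $\mathcal K\neq0$, and $\mathcal K\subset\U'$ by Step~1. So $u'=U_1'$ is orthogonal to $x_{1a}$ and $x_{bp}$. But these vectors span $Z$, which contains $u'$. This is a contradiction, and the reflected case is the same.

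So both ends are tied and $\dim\mathcal K\geq2$. As $U_1\notin\g s$, some element of $\mathcal K$ has a non-zero component along $U_2$ or $U_2'$, say along $U_2$. Then $v=0$ and $u=U_1$. Consequently $P_V\U'\subset Z\ominus\R u$, so $\U'\cap\g s\neq0$. Hence $v'=0$ and $u'=U_1'$.

Thus $Z=\spann\{U_1,U_1'\}$ for all generic $\xi$. For any root $\lambda$ other than the four maximal roots of the two ends, $x_\lambda$ is orthogonal to $Z$. By Proposition~\ref{prop:rank}(i), $T$ has no further maximal roots.

\emph{Step 3: $n=8$.} Suppose that $b\geq3$. The minor $x_{1b}x_{2a}-su\,x_{2b}$ is invariant, so it lies in $\Sym^2Z$. Here $x_{1b},x_{2a},x_{2b}$ are orthogonal to $Z$, and $x_{1b}\neq0$ because $v=0\neq y$. Hence $x_{2a}=x_{2b}=0$ and $\Omega_{2p}=0$. Since $[2,p]\in I$, this contradicts~\eqref{eq:constant}. So $b=2$ and $a=3$.

If $p>4$, the minor $x_{b,p-1}x_{ap}-tu\,x_{a,p-1}$ gives $\Omega_{1,p-1}=0$ in the same way, again a contradiction. Thus $p=4$. By reflection, $n=8$, and so $k=4$.

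\emph{Step 4: the normal space.} Let $\eta=sE_{12}-tE_{34}$, a unit vector. Since $U_2\in\g s$, we have $y=2stP_V\eta$, which is orthogonal to $u$. Hence $f=8s^2t^2|P_V\eta|^2$. On the other hand, the unit vector $Y=tE_{13}-sE_{24}$ lies in $\g s$, so $f\geq\F_0(Y)=8s^2t^2$. Therefore $\eta\in V$ and $f=8s^2t^2$.

The same holds at the right end, so $V=\spann\{U_1,\eta,U_1',\eta'\}$. In particular, $E_{23}\in\g s$. From $[\eta,E_{23}]=U_1$ we get $f=\F(E_{23})\geq2\langle E_{23},[\eta^*,U_1]\rangle^2=2$. As $s^2+t^2=1$, this forces $t=\varepsilon s$ with $\varepsilon=\pm1$. The right end is analogous, and $\g s$ has the stated form.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

All the examples that we need come from one construction.

\begin{proposition}\label{prop:examples}
Each $N_\Phi$ is a Ricci soliton. Assume moreover that $\g n_\Phi$ is abelian. Let $\g h\subset\g l_\Phi$ be a $\theta$-invariant semisimple subalgebra with Iwasawa decomposition $(\g h\cap\g k)\oplus(\g h\cap\g a)\oplus\g u$, where $\g k$ is the Lie algebra of $K$ and $\g u\subset\g n$. Suppose that $\|\ad X|_{\g l_\Phi\ominus\g h}\|^2=f|X|^2$ for some $f\in\R$ and all $X\in\g u$. Then the subgroup with Lie algebra $\g s=\g u\oplus\g n_\Phi$ is a Ricci soliton.
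\end{proposition}

\begin{proof}
The first claim, due to Tamaru~\cite{Ta}, also follows from Proposition~\ref{prop:ricci}, since $F=0$ and $\cH\in\g a$.

For the second, write $\cH=\cH_{\g u}+\cH_{\g n_\Phi}$. The first summand lies in $\g h\cap\g a$. The second lies in $\g a$ and centralizes $\g l_\Phi$, because $\langle\cH_{\g n_\Phi},Y\rangle=\tr\ad Y|_{\g n_\Phi}$ vanishes for $Y\in[\g l_\Phi,\g l_\Phi]$. So $\ad\cH$ restricts to a derivation of $\g s$.

We have $\g m=\g h_0\oplus(\g l_\Phi\ominus\g h)$, where $\g h_0$ is the centralizer of $\g h\cap\g a$ in $\g h$, and $[\g u,\g h_0]\subset\g u$. Hence $F=f\id$ on $\g u$ and $F=0$ on $\g n_\Phi$. Thus $F-f\id$ vanishes on the subalgebra $\g u$ and is scalar on the abelian ideal $\g n_\Phi$, so it is a derivation. Proposition~\ref{prop:ricci} concludes the proof.
\end{proof}

The norm in the hypothesis equals $\tr(\ad X\ad X^*)$ on $\g l_\Phi\ominus\g h$, so it comes from an invariant bilinear form on $\g h$. The hypothesis therefore holds if $\g h$ is split and simple. It also holds if $\g h$ consists of two such algebras, embedded in the same way in two equal diagonal squares of $\g{sl}_n(\R)$. This gives the following Ricci solitons.
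\begin{enumerate}[(a)]
\item Take $\g g=\g{sl}_8(\R)$ and $\Phi=\Pi\setminus\{\alpha_4\}$. Let $\g h$ consist of the standard $\g{sp}_4(\R)$ in each of the two copies of $\g{sl}_4(\R)$. The first summand of $\g u$ is spanned by $E_{12}-E_{34}$, $E_{23}$, $E_{13}+E_{24}$ and $E_{14}$. We obtain Main Theorem~(ii) with $\varepsilon=\varepsilon'=-1$. The other signs arise by conjugating with diagonal matrices with entries $\pm1$.
\item Take $\g g=\g{so}_{r,r}$ and $\Phi=\Pi\setminus\{\alpha_1\}$. Let $\g h=\g{so}_{r-1,r-2}$ be the fixed algebra of the diagram involution of $\g{so}_{r-1,r-1}\subset\g l_\Phi$. The codimension is $(r-1)(r-2)-(r-2)^2=r-2$.
\item Take $\g g=\g{sl}_{4h+2}(\R)$ and $\Phi=\Pi\setminus\{\alpha_{2h+1}\}$. In each of the two copies of $\g{sl}_{2h+1}(\R)$, take the $\g{sl}_{2h}(\R)$ formed by the matrices whose middle row and column vanish. Then $V$ is spanned by root vectors of level at most $h$, so $\g s\supset\g n^{h+1}$.
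\end{enumerate}
None of these is of the form $N_\Phi$. Indeed, in (a) and (b) the algebra $\g s$ is not $\g a$-invariant, and in (c) the space $V$ is not a subalgebra.

\begin{proof}[Proof of the Main Theorem]
The groups in (i) and (ii) are Ricci solitons by Proposition~\ref{prop:examples} and example~(a), and example~(b) proves the optimality statement.

Conversely, let $S$ be a Ricci soliton with $k\leq r-3$. If $k=0$, then $S=N_\emptyset$. Otherwise $r\geq4$, and $\ell\geq4$ by Proposition~\ref{prop:rank}. If $f=0$, Proposition~\ref{prop:f0} gives (i). If $f\neq0$, then $\Sigma$ is of type $A_r$ by Proposition~\ref{prop:notA}. In that case Lemma~\ref{lem:reduction} and Propositions~\ref{prop:four} and~\ref{prop:five} give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:series}]
Let $S\neq N$ be a Ricci soliton with $\g s\supset\g n^{h+1}$. By~\eqref{eq:brackets}, $\g n^{h+1}$ is the sum of the root spaces of level greater than $h$. So blocks have at most $h$ elements, and $\ell\geq r/h>4$.

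The upper set $J$ of roots of level greater than $2h$ is disjoint from $T_2$, and it contains two roots whose sum is a root. Indeed, take $[1,2h+2]$ and $[2h+2,n]$ in type $A_r$, take $e_1-e_r$ and $e_2+e_r$ in type $D_r$, and use Lemma~\ref{lem:roots}(ii) otherwise. Hence $f=0$ by Lemma~\ref{lem:key}(i), and $S=N_\Phi$ by Proposition~\ref{prop:f0}.

The converse is part of Proposition~\ref{prop:examples}, and example~(c) shows that the statement fails for $r=4h+1$.
\end{proof}

\end{document}
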